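\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[numbers]{natbib}
\setenumerate[1]{label={(\roman*)}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\eps}{\varepsilon}
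\DeclareMathOperator*{\argmax}{argmax}

\title{Cube root asymptotics for linear time series\\ with arbitrary memory and tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish limit theory for cube root estimators when the data form a causal linear process with a smooth innovation density. Examples are Chernoff's mode estimator, the shorth, least median of squares, maximum score and the Grenander estimator. We assume no mixing condition and no rate of decay of the coefficients, and univariate series need not have any moment. The estimation error splits into two terms. The first is a smooth statistic that carries all the serial dependence. The second, multiplied by $n^{1/3}$, is asymptotically independent of the first and has the limit law found by Kim and Pollard for independent data. This yields necessary and sufficient conditions for the cube root rate and for the classical limit. Under long memory, with finite or infinite variance, we find a phase transition at Hurst index $2/3$ and identify the critical law. The main tool is a local reduction principle at a data-dependent center, which we prove by revealing the innovations one spatial scale at a time.
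\end{abstract}

\section{Introduction}

Many classical estimators maximize an average of discontinuous functions of the observations,
\[
\widehat\theta_n\ \in\ \argmax_\theta M_n(\theta)\,,\qquad M_n(\theta)\ :=\ \frac1n\sum_{t=1}^n g_\theta(X_t)\,.
\]
The oldest example is the mode estimator of Chernoff~\cite{Che}, for which $g_\theta$ is the indicator of an interval centered at $\theta$. Maximum score~\cite{Man}, least median of squares~\cite{Rou} and the Grenander estimator of a monotone density~\cite{PR} belong to the same family. For independent observations, Kim and Pollard~\cite{KP} showed that
\begin{equation}\label{eq:KP}
n^{1/3}(\widehat\theta_n-\theta_0)\ \to_d\ Z\ :=\ \argmax_s\Big\{W(s)-\frac12 s^\top Vs\Big\}\,,
\end{equation}
where $W$ is a centered Gaussian process and $V$ is a positive definite matrix. In the simplest cases, $Z$ is a multiple of Chernoff's variable $\mathbb C:=\argmax_s\{\mathbb B(s)-s^2\}$, with $\mathbb B$ a two-sided Brownian motion.

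Seo and Otsu~\cite{SO} extended this theory to absolutely regular time series with exponentially decaying mixing coefficients. They point out that long memory would call for a very different analysis. As far as we know, no general theory exists in that case. For the Grenander estimator, Anevski and H\"ossjer~\cite{AH} consider functions of a Gaussian sequence whose covariance decays like $t^{-D}$, $0<D<1$. They obtain a normal limit under conditions that require Hermite rank one and $D<1/2$. The same restriction appears, for quadratic drift, in the recent work of Anevski~\cite{An} on isotonic deconvolution. These results rest on the reduction principle for the empirical process~\cite{DT}, which has counterparts for linear processes~\cite{HH,KS}. Cube root estimators, however, depend on increments of the empirical process of size $n^{-2/3}$, far below the remainder in such a principle.

In this work, we solve the problem for causal linear processes $X_t=\eps_t+Y_t$, where $\eps_t$ is the innovation and $Y_t$ is determined by the past. We compare $\widehat\theta_n$ with the maximizer $\widetilde\theta_n$ of the smooth criterion
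\[
\widetilde M_n(\theta)\ :=\ \frac1n\sum_{t=1}^n\EE[g_\theta(X_t)\mid Y_t]\,.
\]
Our main result, Theorem~\ref{thm:conv}, states that
\begin{equation}\label{eq:two}
\widehat\theta_n\ =\ \widetilde\theta_n\ +\ n^{-1/3}Z_n\,,
\end{equation}
where $Z_n$ converges to the variable $Z$ in~\eqref{eq:KP} and is asymptotically independent of $\widetilde\theta_n$. Nothing is asked of the coefficients beyond convergence of the series that defines $X_t$. To first order, $\widetilde\theta_n-\theta_0$ is an average $S_n$ of a fixed smooth function of $Y_t$. It follows that the rate is $n^{1/3}$ if and only if $n^{1/3}S_n$ is tight, and that~\eqref{eq:KP} holds if and only if $n^{1/3}S_n$ vanishes in probability.

If the sample mean is of order $n^{H-1}$, then~\eqref{eq:KP} survives for $H<2/3$. For $H>2/3$ the estimator follows the sample mean, and for $H=2/3$ the two limits are added independently. For the Grenander estimator of a monotone function of a purely nondeterministic Gaussian sequence, we cover every $D\in(0,1)$. The transition is at $D=2/3$, except at the median, where it is at $D=1/3$.

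Writing $M_n$ as a martingale plus $\widetilde M_n$ is a device of Wu and Mielniczuk~\cite{WM}; see also~\cite{Wu}. It does not by itself give~\eqref{eq:two}. Under strong dependence, $\widetilde\theta_n$ ranges over many windows of width $n^{-1/3}$, and it is built from the same innovations as the martingale. We therefore need a central limit theorem for a martingale at a location that anticipates it. This is supplied by our local reduction principle.

A limit of the same form as~\eqref{eq:two}, with a Gaussian first term, was recently obtained by Chiang and Rafi~\cite{CR} for two-way clustered arrays. There the first term depends only on the cluster shocks, given which the observations are independent. A time series has no such separate source of randomness. Chernoff's law also appears together with independent Gaussian chaos variables in the analysis by Angelini~\cite{Ang} of a minimum-distance estimator of a self-similarity exponent.

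Section~\ref{sec:model} sets out the model and the assumptions. Section~\ref{sec:red} presents the local reduction principle, and Section~\ref{sec:limit} the resulting limit theory. In Section~\ref{sec:thr} we verify the assumptions for threshold criteria and treat the classical estimators. All proofs are in the appendix.

\section{Model and main assumptions}\label{sec:model}

\subsection{Notation}

We write $|\cdot|$ for the maximum norm of a vector and $\|\cdot\|$ for the induced matrix norm. The symbol $\lesssim$ hides a constant that does not depend on $n$ or on running indices. For random vectors $U,U'$, we let $\dBL(U,U')$ be the supremum of $|\EE h(U)-\EE h(U')|$ over all $1$-Lipschitz functions $h$ bounded by $1$. Estimators are taken to be measurable. Statements about suprema and about convergence in $\ell^\infty$ refer to outer probability.

\subsection{Assumptions on the time series}

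\begin{assumption}[Linear process]\label{a:lin}
The $\eps_t$, $t\in\ZZ$, are independent copies of a random vector $\eps\in\RR^m$ with density $f$, and
\[
X_t\ =\ \sum_{i=0}^\infty A_i\eps_{t-i}\ =:\ \eps_t+Y_t\,,
\]
where the $A_i$ are $m\times m$ matrices, $A_0=I$, and the series converges almost surely.
\end{assumption}

We set $\cF_t:=\sigma(\eps_s:s\le t)$. The process $(X_t,Y_t)$ is stationary and ergodic.

\begin{remark}[Assumption~\ref{a:lin}]
The assumption covers causal fractional ARIMA models with Gaussian or stable noise, as well as all centered, purely nondeterministic, stationary Gaussian sequences in $\RR$. By Lemma~\ref{lem:rho}, it implies
\begin{equation}\label{eq:rho}
\rho_n\ :=\ n^{-1/2}\sum_{i=0}^n\|A_i\|\ \to\ 0\,.
\end{equation}
This convergence may be arbitrarily slow.
\end{remark}

\subsection{Assumptions on the criterion}

Let $\Theta\subset\RR^p$ be a closed cube centered at $\theta_0$, and let $(\theta,x)\mapsto g_\theta(x)$ be bounded and measurable on $\Theta\times\RR^m$. Put
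\[
M(\theta):=\EE[g_\theta(X_0)]\,,\qquad \gamma(\theta,y):=\EE[g_\theta(\eps+y)]\,,\qquad\text{so that}\qquad \widetilde M_n(\theta)=\frac1n\sum_{t=1}^n\gamma(\theta,Y_t)\,.
\]
We fix a measurable weight $w\colon\RR^m\to[1,\infty)$ with $\EE[w(Y_0)^2]<\infty$.

\begin{assumption}[Smoothing by the innovation]\label{a:smooth}
For all $y$, the map $\gamma(\cdot,y)$ is in $C^2(\Theta)$. For all $\theta\in\Theta$ and $y,e\in\RR^m$,
\[
|\nabla_\theta\gamma(\theta,y)|\le w(y)\,,\quad \|\nabla^2_\theta\gamma(\theta,y)\|\le w(y)^2\,,\quad |\nabla_\theta\gamma(\theta,y+e)-\nabla_\theta\gamma(\theta,y)|\le w(y)|e|\,.
\]
\end{assumption}

\begin{assumption}[Thin discontinuities]\label{a:thin}
There are uniformly bounded measurable functions $G_{\theta,\delta}$, for $\theta\in\Theta$ and $\delta\in(0,1]$, such that $|g_{\theta'}-g_\theta|\le G_{\theta,\delta}$ whenever $|\theta'-\theta|\le\delta$. For all $y$ and all $\eta\in(0,1]$,
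\[
\EE[G_{\theta,\delta}(\eps+y)]\le w(y)\,\delta\,,\qquad
\EE\Big[\EE\big[G_{\theta,\delta}(\eps+y)\bigm|\lfloor\eps/\eta\rfloor\big]^2\Big]\le w(y)^2\,\delta\Big(\frac\delta\eta+\eta\Big)\,,
\]
where the integer part is taken coordinatewise.
\end{assumption}

\begin{assumption}[Local covariance]\label{a:cov}
For all $y\in\RR^m$ and $s,s'\in\RR^p$, the limit
\[
\kappa(s,s',y)\ :=\ \lim_{\theta\to\theta_0,\ \delta\downarrow0}\ \frac1\delta\,\EE\big[(g_{\theta+\delta s}-g_\theta)(\eps+y)\cdot(g_{\theta+\delta s'}-g_\theta)(\eps+y)\big]
\]
exists.
\end{assumption}

Let $W$ be the centered Gaussian process with covariance $\EE[\kappa(s,s',Y_0)]$. By dominated convergence, this is the process in~\eqref{eq:KP} for independent copies of $X_0$. Assumption~\ref{a:thin} gives $\EE[(W(s)-W(s'))^2]\lesssim|s-s'|$, so we may take $W$ continuous.

\begin{remark}[Assumptions~\ref{a:smooth}--\ref{a:cov}]
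None of these assumptions restricts the serial dependence. The second bound in Assumption~\ref{a:thin} expresses that a layer of thickness $\delta$ fills a fraction of about $\delta/\eta$ of a cube of side $\eta$. Proposition~\ref{prop:thr} verifies all three assumptions for the usual criteria. For $m=1$ it only requires that $f$ and $f'$ be bounded and continuous.
\end{remark}

\section{Local reduction principle}\label{sec:red}

\subsection{Smooth statistics and rounded innovations}

We first describe the random centers that our theory allows.

\begin{definition}[Smooth statistic]\label{def:smooth}
Let $N\subset\RR^k$ be a closed cube centered at $\tau_0$. Let $\psi\colon N\times\RR^m\to\RR^k$ be $C^1$ in its first argument, with
\[
|\psi(\tau,y)|+\|\nabla_\tau\psi(\tau,y)\|\lesssim w(y)^2\,,\qquad|\psi(\tau,y+e)-\psi(\tau,y)|\lesssim w(y)|e|\,.
\]
Suppose that $\EE[\psi(\tau_0,Y_0)]=0$ and that $B:=\EE[\nabla_\tau\psi(\tau_0,Y_0)]$ is invertible. If $N$ is small enough, then $\Psi_n:=n^{-1}\sum_{t=1}^n\psi(\cdot,Y_t)$ has exactly one zero in $N$ with probability tending to one; see Appendix~\ref{app:aux}. An $N$-valued variable $T_n$ that equals this zero with probability tending to one is called a \emph{smooth statistic} with limit $\tau_0$. We write
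\[
\chi(y):=-B^{-1}\psi(\tau_0,y)\,,\qquad S_n:=\frac1n\sum_{t=1}^n\chi(Y_t)\,,
\]
and call $\chi$ the \emph{influence function}.
\end{definition}

Constants are smooth statistics. Next, put $J:=\lfloor\frac16\log_2n\rfloor$ and, for $0\le j\le J$,
\[
\eta_j:=2^jn^{-1/3}\,,\qquad\cG_{n,j}:=\cF_0\vee\sigma\big(\lfloor\eps_t/\eta_j\rfloor:1\le t\le n\big)\,.
\]
Thus $\cG_{n,j}$ knows the innovations up to precision $\eta_j$, and it decreases with $j$. The next result says that it knows a smooth statistic with much higher precision on the finest scales.

\begin{proposition}[Smooth statistics are insensitive to rounding]\label{prop:insens}
Let Assumption~\ref{a:lin} hold and let $T_n$ be a smooth statistic. Then $T_n-\tau_0=(I+o_\PP(1))S_n\to_\PP0$. Moreover, there are $\cG_{n,j}$-measurable, $N$-valued variables $T_{n,j}$ such that
\[
\PP\big[\,n^{1/3}|T_n-T_{n,j}|\le\rho_n^{1/2}4^j\ \text{ for all }0\le j\le J\,\big]\ \to\ 1\,.
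\]
\end{proposition}

For large $n$, define $j_n:=\lfloor\frac18\log_2(1/\rho_n)\rfloor$ and $\cG_n:=\cG_{n,j_n}$. Since $n^{-1/2}\le\rho_n\to0$,
\begin{equation}\label{eq:jn}
j_n\to\infty\,,\qquad j_n\le J\,,\qquad\rho_n^{1/2}4^{j_n}\le\rho_n^{1/4}\to0\,.
\end{equation}

\begin{definition}[Conditional convergence]
We say that $Z_n\to_dZ$ \emph{given} $\cG_n$ if the law of $Z_n$ under $\PP[\,\cdot\mid E_n]$ converges weakly to the law of $Z$ for every sequence $E_n\in\cG_n$ with $\liminf\PP[E_n]>0$.
\end{definition}

\subsection{The reduction principle at a random center}

Write $R_n:=M_n-\widetilde M_n$. For a smooth statistic $T_n$ with values in $\Theta$ and limit $\theta_0$, define
\[
W_n(s)\ :=\ n^{2/3}\big\{R_n(T_n+n^{-1/3}s)-R_n(T_n)\big\}\qquad\text{for }T_n+n^{-1/3}s\in\Theta\,.
\]
We outline the argument before stating the result. For fixed $\theta$, the variable $nR_n(\theta)$ is a sum of martingale differences, but this is lost at $\theta=T_n$. We therefore reveal each innovation in stages, from precision $\eta_J$ down to precision $\eta_{j_n}$, and then exactly. This splits $n^{2/3}R_n$ into one martingale per stage.

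The stage that refines precision $\eta_j$ is a martingale in a filtration that knows $\cG_{n,j}$ from the start. By Proposition~\ref{prop:insens}, this filtration locates $T_n$ up to an error of $4^jn^{-1/3}$. By Assumption~\ref{a:thin}, the increments of the stage over distance $n^{-1/3}$ have size $2^{-j/2}$. The uncertainty about $T_n$ costs only a further factor $j$, so the coarse stages contribute $\sum_{j>j_n}j2^{-j/2}\to0$. At the last stage, $T_n$ is known up to $o_\PP(n^{-1/3})$, and the martingale central limit theorem applies.

\begin{theorem}[Local reduction principle]\label{thm:red}
Let Assumptions~\ref{a:lin},~\ref{a:thin} and~\ref{a:cov} hold. Then:
\begin{enumerate}
\item $\sup_s|W_n(s)|/(1+|s|^{3/2})=O_\PP(1)$.
\item $W_n\to_dW$ given $\cG_n$, in $\ell^\infty(K)$ for every compact $K\subset\RR^p$.
\item $\sup_\Theta|R_n|=O_\PP(\sqrt{\log n/n})$ and $\sup_{|\theta-\theta'|\le1/n}|M_n(\theta)-M_n(\theta')|=o_\PP(n^{-2/3})$.
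\end{enumerate}
\end{theorem}

\section{Limit theory for cube root estimators}\label{sec:limit}

\subsection{A convolution theorem}

The following identification conditions are the usual ones; compare~\cite{KP,SO}.

\begin{assumption}[Identification]\label{a:id}
We have $\nabla M(\theta_0)=0$, the matrix $V:=-\nabla^2M(\theta_0)$ is positive definite, and $\EE[(W(s)-W(s'))^2]>0$ for $s\ne s'$. The estimator satisfies $\widehat\theta_n\to_\PP\theta_0$ and $M_n(\widehat\theta_n)\ge\sup_\Theta M_n-o_\PP(n^{-2/3})$.
\end{assumption}

Let $\widetilde\theta_n$ be the smooth statistic associated with $\psi=\nabla_\theta\gamma$. It is the local maximizer of $\widetilde M_n$, and its influence function is $\chi=V^{-1}\nabla_\theta\gamma(\theta_0,\cdot)$. From now on, $Z$ is the variable in~\eqref{eq:KP}, taken independent of the data and of all other limit variables.

\begin{theorem}[Convolution theorem]\label{thm:conv}
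Let Assumptions~\ref{a:lin}--\ref{a:id} hold. Then $n^{1/3}(\widehat\theta_n-\widetilde\theta_n)\to_dZ$ given $\cG_n$, and
\begin{equation}\label{eq:merge}
\dBL\Big(\big(n^{1/3}(\widetilde\theta_n-\theta_0),\ n^{1/3}(\widehat\theta_n-\widetilde\theta_n)\big)\,,\ \big(n^{1/3}(\widetilde\theta_n-\theta_0),\ Z\big)\Big)\ \to\ 0\,.
\end{equation}
\end{theorem}

The first coordinate in~\eqref{eq:merge} need not be tight. The classical fluctuation $Z$ is thus present for every linear process, even when a much larger term hides it.

\begin{corollary}[Necessary and sufficient conditions]\label{cor:iff}
Let Assumptions~\ref{a:lin}--\ref{a:id} hold.
\begin{enumerate}
\item $n^{1/3}(\widehat\theta_n-\theta_0)$ is tight if and only if $n^{1/3}S_n$ is tight.
\item $n^{1/3}(\widehat\theta_n-\theta_0)\to_dZ$ if and only if $n^{1/3}S_n\to_\PP0$.
\item If $n^{1/3}S_n\to_d\xi$, then $n^{1/3}(\widehat\theta_n-\theta_0)\to_d\xi+Z$.
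\item If $b_nS_n\to_d\xi$ with $b_n=o(n^{1/3})$, then $b_n(\widehat\theta_n-\theta_0)\to_d\xi$.
\end{enumerate}
\end{corollary}

\subsection{Long memory with finite or infinite variance}

\begin{assumption}[Long memory]\label{a:lm}
Either $\alpha=2$ and $\EE|\eps|^2<\infty$, or $\alpha\in(1,2)$ and $\PP[|\eps|>x]=O(x^{-\alpha})$. We have $\EE[\eps]=0$ and $\|A_i\|=O(i^{d-1})$ for some $d\in(0,1-1/\alpha)$. With $H:=d+1/\alpha$, the sums $n^{-H}\sum_{t=1}^nX_t$ converge in distribution to a limit $\Xi$.
\end{assumption}

For $m=1$, the last requirement holds with a nondegenerate $\alpha$-stable $\Xi$ if $i^{1-d}A_i$ has a nonzero limit and $\eps$ is in the domain of normal attraction of an $\alpha$-stable law~\cite{Dav,Ast}.

\begin{theorem}[Phase transition at $H=2/3$]\label{thm:lm}
Let Assumptions~\ref{a:lin}--\ref{a:lm} hold, and let $\chi$ be $C^1$. If $\alpha=2$, assume that $|\chi(y)|+\|\nabla\chi(y)\|\lesssim1+|y|$. If $\alpha<2$, assume that $\nabla\chi$ is bounded and Lipschitz. Put $\dot\chi:=\EE[\nabla\chi(Y_0)]$. Then
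\[
n^{(1/3)\wedge(1-H)}(\widehat\theta_n-\theta_0)\ \to_d\
\begin{cases}
Z&\text{if }H<2/3\,,\\
\dot\chi\,\Xi+Z&\text{if }H=2/3\,,\\
\dot\chi\,\Xi&\text{if }H>2/3\,.
\end{cases}
\]
\end{theorem}

\begin{remark}[Role of the tails]
With finite variance, the transition is at $d=1/6$. If $\alpha\le3/2$ and $\dot\chi\,\Xi$ is nondegenerate, every $d>0$ destroys the cube root rate, although the criterion is bounded. If $\dot\chi=0$, the third limit is degenerate and higher order terms of $S_n$ decide. We work these out for Gaussian series only.
\end{remark}

\subsection{Gaussian series and higher ranks}

Let $m=1$, and let $(X_t)$ be Gaussian and centered with unit variance and
\begin{equation}\label{eq:gauss}
\EE[X_0X_t]\ \sim\ c\,t^{-D}\,,\qquad c>0\,,\quad0<D<1\,.
\end{equation}
Let $\He_q$ be the monic Hermite polynomial of degree $q$. For $qD<1$, the sums $n^{qD/2-1}\sum_{t=1}^n\He_q(X_t)$ converge in distribution to a nondegenerate limit $\Xi_q$, which is normal for $q=1$ and of Rosenblatt type for $q=2$~\cite{DM,Taq}. Define
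\[
\chi_k:=\frac{\mathrm d^k}{\mathrm du^k}\EE[\chi(Y_0+u)]\Big|_{u=0}\,,\qquad q:=\inf\{k\ge1:\chi_k\ne0\}\,.
\]

\begin{theorem}[Phase transition at $qD=2/3$]\label{thm:gauss}
In this setting, under Assumptions~\ref{a:lin}--\ref{a:id},
\[
n^{(1/3)\wedge(qD/2)}(\widehat\theta_n-\theta_0)\ \to_d\
\begin{cases}
Z&\text{if }qD>2/3\,,\\
\chi_q\Xi_q/q!+Z&\text{if }qD=2/3\,,\\
\chi_q\Xi_q/q!&\text{if }qD<2/3\,.
\end{cases}
\]
\end{theorem}

\section{Theory for threshold criteria}\label{sec:thr}

\subsection{Verifying the assumptions}

Write $x=(u,z)\in\RR\times\RR^{m-1}$, with $z$ absent if $m=1$. A \emph{threshold criterion} has the form
\[
g_\theta(u,z)=\sum_{i=1}^k\phi_i(z)\,\ind\{u\le c_i(\theta,z)\}\,,\qquad c_i(\theta,z)=b_i(\theta)+\ell_i(\theta)^\top z\,.
\]
Here the $\phi_i$ are bounded and measurable, the $b_i$ and $\ell_i$ are $C^2$, and the $c_i(\theta_0,z)$ are pairwise distinct for almost every $z$. Any of the inequalities may be strict.

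\begin{proposition}[Validity of Assumptions~\ref{a:smooth}--\ref{a:cov}]\label{prop:thr}
Let Assumption~\ref{a:lin} hold. Suppose that $f\in C^1(\RR^m)$ satisfies
\[
f(u,z)+|\nabla f(u,z)|\ \lesssim\ (1+|z|)^{-m-2}\,,
\]
and that the last $m-1$ coordinates of $Y_0$ are square integrable. Then every threshold criterion satisfies Assumptions~\ref{a:smooth}--\ref{a:cov}. With $f_X:=\EE[f(\cdot-Y_0)]$,
\begin{equation}\label{eq:var}
\EE[(W(s)-W(s'))^2]=\sum_{i=1}^k\int\phi_i(z)^2\,\big|\nabla_\theta c_i(\theta_0,z)^\top(s-s')\big|\,f_X(c_i(\theta_0,z),z)\,\mathrm dz\,.
\end{equation}
The condition on $\chi$ in Theorem~\ref{thm:lm} holds if $\alpha=2$. It holds for $\alpha<2$ if $m=1$ and $f'$ is Lipschitz.
\end{proposition}

\begin{example}[Mode and maximum score]\
\begin{enumerate}
\item For Chernoff's estimator, $g_\theta(x)=\ind\{\theta-r<x\le\theta+r\}$ with $r>0$ fixed. Then
\[
V=f_X'(\theta_0-r)-f_X'(\theta_0+r)\,,\qquad Z=\big(8f_X(\theta_0+r)/V^2\big)^{1/3}\,\mathbb C\,,\qquad\dot\chi=1\,.
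\]
For $H>2/3$, the estimator has the same limit law as the sample mean.
\item Consider the binary response $\operatorname{sgn}(\theta_0^\top(1,\zeta_t)-U_t+e_t)$, where $(U_t,\zeta_t,e_t)$ is a linear process. After an invertible linear change of the last coordinate, the response is a function of that coordinate alone. The maximum score criterion is the response times $\ind\{U_t\le\theta^\top(1,\zeta_t)\}$, so it is a threshold criterion for the transformed process.
\end{enumerate}
\end{example}

\subsection{Least median of squares and the shorth}

Consider responses $\beta_0^\top(1,\zeta_t)+U_t$, where $X_t=(U_t,\zeta_t)$. For $\theta=(\beta,r)$, put
\[
g_\theta(u,z)\ :=\ \ind\{|u-(\beta-\beta_0)^\top(1,z)|\le r\}\,.
\]
The estimator $(\widehat\beta_n,\widehat r_n)$ minimizes $r$ subject to $M_n(\beta,r)\ge1/2$. For $m=1$, $\widehat\beta_n$ is the midpoint of the shortest half of the sample.

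\begin{theorem}[Least median of squares]\label{thm:lms}
Let the conditions of Proposition~\ref{prop:thr} hold. Suppose that $(\widehat\beta_n,\widehat r_n)\to_\PP\theta_0=(\beta_0,r_0)$, where $M(\theta_0)=1/2$, $\partial_rM(\theta_0)>0$, $\nabla_\beta M(\theta_0)=0$, and $V:=-\nabla_\beta^2M(\theta_0)$ is positive definite. Then $\psi=(\nabla_\beta\gamma,\gamma-1/2)$ defines a smooth statistic $(\widetilde\beta_n,\widetilde r_n)$, and~\eqref{eq:merge} holds for $\widehat\beta_n,\widetilde\beta_n,\beta_0$ with $Z=\argmax_s\{W(s,0)-\frac12s^\top Vs\}$.
\end{theorem}

\subsection{The Grenander estimator}

Suppose that we observe $Q(X_1),\ldots,Q(X_n)$, where $Q(X_0)$ has a nonincreasing density $h$ on $(0,\infty)$. With $g_\theta=\ind\{Q\le\theta\}$ for $\theta\ge0$, the function $M_n$ is the empirical distribution function. The Grenander estimator $\widehat h_n$ is the left derivative of its least concave majorant on $[0,\infty)$.

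\begin{theorem}[Grenander estimator]\label{thm:gren}
Let Assumptions~\ref{a:lin}--\ref{a:cov} hold around $\theta_0>0$, and let $h'(\theta_0)<0$. Then the conclusions of Theorem~\ref{thm:conv} and Corollary~\ref{cor:iff} hold with $\widehat\theta_n,\widetilde\theta_n,\theta_0$ replaced by $\widehat h_n(\theta_0),\widetilde M_n'(\theta_0),h(\theta_0)$, and with
\[
Z=|4h(\theta_0)h'(\theta_0)|^{1/3}\,\mathbb C\,,\qquad\chi(y)=\partial_\theta\gamma(\theta_0,y)-h(\theta_0)\,.
\]
So do the conclusions of Theorems~\ref{thm:lm} and~\ref{thm:gauss}, under their conditions on $(X_t)$ and $\chi$.
\end{theorem}

\begin{example}[Monotone Gaussian subordination]
Let $(X_t)$ be a Gaussian linear process satisfying~\eqref{eq:gauss}, let $Q$ be increasing, and let $h$ be $C^1$ near $\theta_0$ with $h'(\theta_0)<0$. Then $g_\theta(x)=\ind\{x\le\Phi^{-1}(M(\theta))\}$ is a threshold criterion, where $\Phi$ is the standard normal distribution function. With $z_0:=\Phi^{-1}(M(\theta_0))$, we get
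\[
\EE[\chi(Y_0+u)]=h(\theta_0)\big(e^{uz_0-u^2/2}-1\big)\,,\qquad\text{so that}\qquad\chi_k=h(\theta_0)\He_k(z_0)\,.
\]
If $\theta_0$ is not the median, then $q=1$. The limit is Chernoff's for $D>2/3$ and normal for $D<2/3$. At the median, $q=2$. The limit is Chernoff's for $D>1/3$ and of Rosenblatt type for $D<1/3$. At each critical value, the limit is the independent sum of the two neighboring limits. In particular, the normal limit of~\cite{AH} extends from $D<1/2$ to $D<2/3$, and no further.
\end{example}

\appendix

\section{Auxiliary results}\label{app:aux}

We use the following known results.
\begin{enumerate}[label=(T\arabic*)]
\item\label{t:fre} A martingale $L$ with $L_0=0$ and increments bounded by $b$ satisfies $\PP[|L_n|\ge x,\langle L\rangle_n\le a]\le2\exp(-x^2/(2a+2bx))$, also conditionally on the initial $\sigma$-algebra~\cite{Fre}.
\item\label{t:es} (Efron--Stein.) Let $F$ be a square integrable function of independent variables, and let $F^{(s)}$ be obtained by resampling the $s$-th one. Then $\operatorname{Var}F\le\frac12\sum_s\EE[(F-F^{(s)})^2]$~\cite[Theorem~3.1]{BLM}.
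\item\label{t:vbe} Real martingale differences satisfy $\EE|\sum_s\xi_s|^r\le2\sum_s\EE|\xi_s|^r$ for $1\le r\le2$~\cite{vBE}.
\item\label{t:clt} Suppose that the increments of a martingale array are bounded by constants tending to $0$, and that its predictable covariation converges in probability to a constant matrix $\Sigma$. Then its terminal value converges in law to $\mathcal N(0,\Sigma)$~\cite[Chapter~3]{HaHe}.
\item\label{t:arg} A continuous Gaussian process $U$ on $\RR^p$ with nondegenerate increments has almost surely at most one maximizer. Suppose also that $U(s)\to-\infty$ as $|s|\to\infty$, and that $U_n\to_dU$ locally uniformly. Then any tight sequence that maximizes $U_n$ up to $o_\PP(1)$ converges in law to $\argmax U$~\cite[Lemma~2.6 and Theorem~2.7]{KP}.
\end{enumerate}

\begin{lemma}[Growth of the coefficients]\label{lem:rho}
Under Assumption~\ref{a:lin}, $\sum_i\|A_i\|^2<\infty$ and~\eqref{eq:rho} holds.
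\end{lemma}

\begin{proof}
Let $\eps^*$ be the difference of two independent copies of $\eps$. The symmetrized series converges, so the three series theorem gives $\sum_i\EE[1\wedge|A_i\eps^*|^2]<\infty$. Since $\eps^*$ has a density, $c:=\min_{\|A\|=1}\EE[1\wedge|A\eps^*|^2]$ is positive. The $i$-th summand is at least $c(1\wedge\|A_i\|^2)$, which proves the first claim. By the Cauchy--Schwarz inequality, $\limsup_n\rho_n^2\le\sum_{i>k}\|A_i\|^2$ for every $k$.
\end{proof}

\begin{lemma}[Asymptotic independence]\label{lem:merge}
Let $Z_n\to_dZ$ given $\cG_n$, in a Euclidean space. Suppose that $\xi_n-\xi_n'\to_\PP0$, where $\xi_n'$ is $\cG_n$-measurable. Then $\dBL((\xi_n,Z_n),(\xi_n,Z))\to0$, where $Z$ is independent of $\xi_n$.
\end{lemma}

\begin{proof}
Let $\varphi$ be bounded and continuous, and let $a>0$. The events $\{\EE[\varphi(Z_n)\mid\cG_n]>\EE\varphi(Z)+a\}$ have probability tending to $0$. Otherwise, conditioning on them along a subsequence would contradict the hypothesis. The same holds for $-\varphi$, so $\EE[\varphi(Z_n)\mid\cG_n]\to_\PP\EE\varphi(Z)$.

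Apply this to a countable convergence determining class and pass to almost surely convergent subsequences. This shows that the bounded Lipschitz distance between the conditional law of $Z_n$ and the law of $Z$ tends to $0$ in probability. Its expectation bounds $\dBL((\xi'_n,Z_n),(\xi'_n,Z))$. Replacing $\xi_n'$ by $\xi_n$ costs $o(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:insens}}]
\textbf{Existence of zeros.} Let $\Psi:=\EE[\psi(\cdot,Y_0)]$, and take $N$ so small that $\|B^{-1}\nabla\Psi-I\|\le1/4$ on $N$. There is $c>0$ such that, whenever $\|F-\Psi\|_{C^1(N)}\le c$, the map $\tau\mapsto\tau-B^{-1}F(\tau)$ is a $\frac12$-contraction of $N$ into itself. Such an $F$ has a unique zero $\tau_F$ in $N$, and
\begin{equation}\label{eq:zero}
|\tau-\tau_F|\ \le\ 2\,|B^{-1}F(\tau)|\qquad\text{for all }\tau\in N\,.
\end{equation}
Put $\Delta_n:=\|\Psi_n-\Psi\|_{C^1(N)}$. The ergodic theorem in the separable Banach space $C^1(N)$ gives $\EE\Delta_n\to0$. Hence the zero exists with probability tending to one, and $T_n\to_\PP\tau_0$ by~\eqref{eq:zero}. The expansion follows from $0=\Psi_n(\tau_0)+(B+o_\PP(1))(T_n-\tau_0)$.

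\textbf{Construction of $T_{n,j}$.} Given $\cG_{n,j}$, the variables $\eps_1,\ldots,\eps_n$ are independent, and each is confined to a cube of side $\eta_j$. Let $\Psi_{n,j}$ be the integral of $\Psi_n$ against this conditional law. Then $\|\Psi_{n,j}-\Psi\|_{C^1(N)}\le\EE[\Delta_n\mid\cG_{n,j}]$. Let $T_{n,j}$ be the zero of $\Psi_{n,j}$ if this bound is at most $c$, and $\tau_0$ otherwise.

The $\cG_{n,j}$ are nested, so Doob's inequality gives $\PP[\max_j\EE[\Delta_n\mid\cG_{n,j}]>c]\le\EE\Delta_n/c\to0$. By~\eqref{eq:zero}, with probability tending to one and for all $j$,
\begin{equation}\label{eq:Tj}
|T_n-T_{n,j}|\ \lesssim\ |F_j|\,,\qquad F_j:=\Psi_n(T_{n,j})-\EE[\Psi_n(T_{n,j})\mid\cG_{n,j}]\,.
\end{equation}

\textbf{Variance bound.} Resampling $\eps_s$ within its cube leaves $T_{n,j}$ unchanged, and moves $Y_t$ by at most $\|A_{t-s}\|\eta_j$ for $t>s$. It therefore changes $\Psi_n(T_{n,j})$ by at most a constant times
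\[
\frac{\eta_j}n\sum_{t=s+1}^nw(Y_t)\|A_{t-s}\|\,.
\]
By Minkowski's inequality, this has $L^2(\PP)$-norm $\lesssim\eta_j\rho_n/\sqrt n$. Applying~\ref{t:es} given $\cG_{n,j}$ yields $\EE|F_j|^2\lesssim\eta_j^2\rho_n^2$. Thus, for each fixed $a>0$,
\[
\sum_{j=0}^J\PP\big[|F_j|>a\rho_n^{1/2}2^j\eta_j\big]\ \lesssim\ \rho_n\sum_{j\ge0}4^{-j}\ \to\ 0\,.
\]
Since $2^j\eta_j=4^jn^{-1/3}$, the claim follows from~\eqref{eq:Tj}.
\end{proof}

\section{Proof of Theorem~\ref{thm:red}}

We use the coordinate $v=n^{1/3}(\theta-\theta_0)$, which ranges over the cube $\Theta_n:=n^{1/3}(\Theta-\theta_0)$. Let $L$ be the integer with $2^{-L}\le n^{-2/5}<2^{1-L}$. Put $\Lambda_l:=\Theta_n\cap2^{-l}\ZZ^p$ and $\Lambda:=\Lambda_L$. The size of $\Lambda$ is polynomial in $n$. We write $[v]\in\Lambda$ for the point obtained by rounding each coordinate of $v$ towards zero. For $\theta=\theta_0+n^{-1/3}v$, set
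\[
g^v_t:=g_\theta(X_t)\,,\qquad G^{v,r}_t:=G_{\theta,\,n^{-1/3}r}(X_t)\,.
\]

\subsection{Martingale decomposition across scales}

Set $\cG_{n,J+1}:=\cF_0$. For a bounded function $\xi_t$ of $(\eps_t,Y_t)$ and $0\le j\le J+1$, define
\[
\Pi_j\xi_t\ :=\ \EE[\xi_t\mid\cG_{n,j}\vee\cF_{t-1}]\,.
\]
By independence of the innovations, $\Pi_j$ freezes $Y_t$ and averages $\eps_t$ over its cube of side $\eta_j$, or over $\RR^m$ if $j=J+1$. Thus $\Pi_j\xi_t$ is again a function of $(\eps_t,Y_t)$, and in particular it is $\cF_t$-measurable. Also $\Pi_{j+1}\Pi_j=\Pi_{j+1}$. We have
\begin{equation}\label{eq:dec}
n^{2/3}R_n(\theta_0+n^{-1/3}v)\ =\ \sum_{j=j_n}^{J+1}\cD_j(v)\,,
\end{equation}
where
\[
\cD_{j_n}(v):=n^{-1/3}\sum_{t=1}^n(g_t^v-\Pi_{j_n}g_t^v)\,,\qquad\cD_j(v):=n^{-1/3}\sum_{t=1}^n(\Pi_{j-1}g_t^v-\Pi_jg_t^v)\quad\text{for }j>j_n\,.
\]
Each $\cD_j(v)$ is a sum of martingale differences for the filtration $(\cG_{n,j}\vee\cF_t)_{0\le t\le n}$.

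\begin{lemma}[Predictable variations]\label{lem:good}
There are events $\Omega_n$ with $\PP[\Omega_n]\to1$ on which, for all $v\in\Lambda$, $r\in\{1,2^{-1},\ldots,2^{-L}\}$ and $0\le j\le J$,
\begin{align}
n^{-2/3}\sum_{t=1}^n\big(G_t^{v,r}+\Pi_jG_t^{v,r}+\Pi_{J+1}G_t^{v,r}\big)&\ \lesssim\ r\,,\label{eq:g1}\\
n^{-2/3}\sum_{t=1}^n\Pi_{j+1}\big[(\Pi_jG_t^{v,r})^2\big]&\ \lesssim\ 2^{-j}r\,.\label{eq:g2}
\end{align}
\end{lemma}

\begin{proof}
If $\xi_t\in[0,1]$ is $\cF_t$-measurable, then $\EE[e^{\xi_t}\mid\cF_{t-1}]\le\exp(2\EE[\xi_t\mid\cF_{t-1}])$. Hence
\[
\PP\Big[\sum_t\xi_t\ge2\sum_t\EE[\xi_t\mid\cF_{t-1}]+x\Big]\ \le\ e^{-x}\,.
\]
The statement involves polynomially many sums, all with bounded, nonnegative, adapted summands. So, with probability tending to one, each sum is at most twice its $(\cF_t)$-compensator plus $C\log n$.

By Assumption~\ref{a:thin}, the $t$-th term of the compensator is $\lesssim w(Y_t)n^{-1/3}r$ in~\eqref{eq:g1}. In~\eqref{eq:g2} it is at most $w(Y_t)^2n^{-1/3}r(2^{-j}r+\eta_j)$, and $\eta_j\le2^{-j}$ because $4^J\le n^{1/3}$. By the ergodic theorem, $\sum_tw(Y_t)^2\le2n\EE[w(Y_0)^2]$ with probability tending to one. Finally, the term $n^{-2/3}\log n$ is absorbed because $2^{-j}r\ge n^{-17/30}/2$.
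\end{proof}

\subsection{Chaining around a predictable point}

Put $\sigma_{j_n}:=1$ and $\sigma_j:=2^{-j/2}$ for $j>j_n$.

\begin{lemma}[Weighted modulus of continuity]\label{lem:chain}
Let $j_n\le j\le J+1$, and let $\nu_j\in\RR^p$ be $\cG_{n,j}$-measurable. There is a variable $\Gamma_j\ge0$ with $\EE[\Gamma_j\ind_{\Omega_n}]\lesssim1$ such that, for $v,v'\in\Lambda$,
\begin{align}
|\cD_j(v)-\cD_j(v')|&\ \lesssim\ \Gamma_j\sigma_j|v-v'|^{1/4}\log(3+|v'-\nu_j|)\qquad\text{if }|v-v'|\le1\,,\label{eq:near}\\
|\cD_j(v)-\cD_j(v')|&\ \lesssim\ \Gamma_j\sigma_j(1+|v-v'|)\log(3+|v'-\nu_j|+|v-v'|)\,.\label{eq:far}
\end{align}
\end{lemma}

\begin{proof}
Let $v,v'\in\Lambda$ with $|v-v'|\le r=2^{-l}$ and $0\le l\le L$. On $\Omega_n$, the predictable variation of $\cD_j(v)-\cD_j(v')$ is $\lesssim\sigma_j^2r$. This follows from~\eqref{eq:g1} and the boundedness of the envelopes if $j=j_n$, and from~\eqref{eq:g2} with index $j-1$ if $j>j_n$. The increments are $\lesssim n^{-1/3}\lesssim\sigma_j\sqrt r$. So~\ref{t:fre} gives a constant $c>0$ with
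\[
\PP\big[\{|\cD_j(v)-\cD_j(v')|>\lambda\sigma_j\sqrt r\}\cap\Omega_n\bigm|\cG_{n,j}\big]\ \le\ 2e^{-c\lambda}\qquad\text{for }\lambda\ge1\,.
\]
Define
\[
\Gamma_j\ :=\ \max_{0\le l\le L}\ \max_{\substack{v,v'\in\Lambda_l\\|v-v'|\le2^{-l}}}\ \frac{|\cD_j(v)-\cD_j(v')|}{\sigma_j2^{-l/2}(l+1)\log(3+|v'-\nu_j|)}\,.
\]
At level $l$, the number of pairs with $i\le|v'-\nu_j|<i+1$ is $\lesssim2^{lp}(i+1)^p$. We take a union bound given $\cG_{n,j}$, which fixes $\nu_j$, and use $ab\ge(a+b)/2$ for $a,b\ge1$. For all $\lambda$ above a constant, this gives
\[
\PP[\{\Gamma_j>\lambda\}\cap\Omega_n]\ \lesssim\ \sum_{l,i\ge0}2^{lp}(i+1)^p\,e^{-c\lambda(l+1+\log(3+i))/2}\ \lesssim\ e^{-c\lambda/2}\,.
\]
Hence $\EE[\Gamma_j\ind_{\Omega_n}]\lesssim1$.

For~\eqref{eq:near}, let $v\neq v'$ and let $l\le L$ be maximal with $|v-v'|\le2^{-l}$. Denote by $v_k,v_k'$ the roundings towards zero onto $\Lambda_k$. Then $|v_l-v_l'|\le2^{-l}$, and consecutive roundings of the same point differ by at most $2^{-k-1}$ between levels $k$ and $k+1$. Sum the increments along $v_L,\ldots,v_l,v_l',\ldots,v_L'$. The bound follows from $\sum_{k\ge l}(k+1)2^{-k/2}\lesssim2^{-l/4}$.

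For~\eqref{eq:far}, join $v'$ to $v$ in $\Lambda$ by $\lceil|v-v'|\rceil$ steps of length at most $1$, and apply~\eqref{eq:near} to each step.
\end{proof}

\subsection{Conclusion of the proof}

\textbf{Passing to the grid, and proof of (iii).} By~\eqref{eq:g1} with $r=2^{1-L}$, on $\Omega_n$ both $n^{2/3}M_n$ and $n^{2/3}\widetilde M_n$ vary by $O(n^{1/3}2^{-L})=O(n^{-1/15})$ within distance $2^{1-L}$ of any $v\in\Lambda$. This proves the second claim in~(iii), because $n^{-2/3}\le2^{-L}$ for large $n$. The first claim follows from Azuma's inequality and a union bound over $\Lambda$. Moreover, with $\nu:=n^{1/3}(T_n-\theta_0)$, we get from~\eqref{eq:dec} that, uniformly in $s$,
\[
W_n(s)\ =\ \sum_{j=j_n}^{J+1}\big\{\cD_j([\nu+s])-\cD_j([\nu])\big\}\ +\ o_\PP(1)\,.
\]

\textbf{Coarse scales, and proof of (i).} Apply Lemma~\ref{lem:chain} with $\nu_j:=n^{1/3}(T_{n,j}-\theta_0)$ for $j\le J$, and with $\nu_{J+1}:=0$. Note that $|\nu|\lesssim n^{1/3}\le4^{J+1}$. By Proposition~\ref{prop:insens} and~\eqref{eq:jn}, with probability tending to one,
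\[
|\nu-\nu_j|\lesssim4^j\quad\text{for all }j\,,\qquad|\nu-\nu_{j_n}|\le\rho_n^{1/4}\,.
\]
Then~\eqref{eq:far} gives
\[
\sum_{j>j_n}\big|\cD_j([\nu+s])-\cD_j([\nu])\big|\ \lesssim\ (1+|s|^{3/2})\sum_{j>j_n}j\,2^{-j/2}\,\Gamma_j\,.
\]
The last sum is $o_\PP(1)$, since $\EE[\Gamma_j\ind_{\Omega_n}]\lesssim1$ and $j_n\to\infty$. Again by~\eqref{eq:far}, the term $j=j_n$ is $\lesssim\Gamma_{j_n}(1+|s|^{3/2})$. This proves~(i).

\textbf{Finest scale, and proof of (ii).} Put $v_0:=[\nu_{j_n}]$, which is $\cG_n$-measurable, and
\[
W_n^*(s):=\cD_{j_n}([v_0+s])-\cD_{j_n}(v_0)\,.
\]
By the previous step and~\eqref{eq:near}, $W_n-W_n^*\to_\PP0$ locally uniformly, and $W_n^*$ is asymptotically equicontinuous on compact sets. Convergence in probability is preserved under $\PP[\,\cdot\mid E_n]$ when $\liminf\PP[E_n]>0$. The martingale structure of $\cD_{j_n}$ is preserved when $E_n\in\cG_n$. By~\ref{t:clt}, it remains to identify the limit of the predictable covariation of $W_n^*(s)$ and $W_n^*(s')$, for $s,s'$ with dyadic coordinates.

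Since $n^{-1/3}v_0\to_\PP0$, the points $v_0+s$ and $v_0+s'$ lie in $\Lambda$ on a $\cG_n$-measurable event of probability tending to one. For $v,v+s,v+s'\in\Lambda$, write
\[
\Delta_t:=g_t^{v+s}-g_t^v\,,\qquad\Delta_t':=g_t^{v+s'}-g_t^v\,,\qquad q_t^v:=\Pi_{j_n}(\Delta_t\Delta_t')-\Pi_{j_n}\Delta_t\cdot\Pi_{j_n}\Delta_t'\,.
\]
The covariation equals $n^{-2/3}\sum_tq_t^{v_0}$. For fixed $v$, the $q_t^v$ are bounded and $(\cF_t)$-adapted. Azuma's inequality and a union bound give
\[
\max_v\Big|n^{-2/3}\sum_{t=1}^n\big(q_t^v-\Pi_{J+1}q_t^v\big)\Big|\ =\ O_\PP\big(n^{-1/6}\sqrt{\log n}\big)\,.
\]
By the second bound in Assumption~\ref{a:thin}, uniformly in $v$,
\[
n^{1/3}\,\Pi_{J+1}q_t^v\ =\ \kappa_{n,v}(Y_t)+O\big(2^{-j_n}w(Y_t)^2\big)\,.
\]
Here $\kappa_{n,v}(y)$ is the quantity under the limit in Assumption~\ref{a:cov}, taken at $\theta=\theta_0+n^{-1/3}v$ and $\delta=n^{-1/3}$.

For $a>0$, let $e_a(y)$ be the supremum of $|\kappa_{n,v}(y)-\kappa(s,s',y)|$ over the countably many $(n,v)$ with $n\ge1/a$ and $n^{-1/3}|v|\le a$. Assumptions~\ref{a:thin} and~\ref{a:cov} give $e_a\lesssim w$ and $e_a\to0$ pointwise as $a\to0$. Hence $\EE[e_a(Y_0)]\to0$. Since $n^{-1/3}v_0\to_\PP0$, the ergodic theorem applied to $e_a$, to $w^2$ and to $\kappa(s,s',\cdot)$ shows that
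\[
n^{-2/3}\sum_{t=1}^nq_t^{v_0}\ \to_\PP\ \EE[\kappa(s,s',Y_0)]\,.
\]
This is the covariance of $W$, and~(ii) follows.\qed

\section{Proofs of the results in Section~\ref{sec:limit}}

\subsection{The maximization step}

The next lemma allows for a nuisance coordinate $r$, which may be absent.

\begin{lemma}[Maximization around a smooth statistic]\label{lem:argmax}
Let Assumptions~\ref{a:lin}--\ref{a:cov} hold, and write $\theta=(\beta,r)$. Let $V:=-\nabla^2_\beta M(\theta_0)$ be positive definite, and let $W(\cdot,0)$ have nondegenerate increments. Let $T_n=(\widetilde\beta_n,\widetilde r_n)$ be a smooth statistic with limit $\theta_0$ such that $\PP[\nabla_\beta\widetilde M_n(T_n)=0]\to1$. Suppose that $\widehat\beta_n\to_\PP\beta_0$, that $r_n^*=\widetilde r_n+o_\PP(n^{-1/3})$, and that
\[
M_n(\widehat\beta_n,r_n^*)\ \ge\ \sup_\beta M_n(\beta,r_n^*)-o_\PP(n^{-2/3})\,.
\]
Then $n^{1/3}(\widehat\beta_n-\widetilde\beta_n)\to_d\argmax_s\{W(s,0)-\frac12s^\top Vs\}$ given $\cG_n$.
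\end{lemma}

\begin{proof}
Put $\widehat s:=n^{1/3}(\widehat\beta_n-\widetilde\beta_n)$ and $u_n:=n^{1/3}(r_n^*-\widetilde r_n)=o_\PP(1)$. Choose $a_n\to\infty$ with $a_n=o(n^{1/3})$ and $\PP[|\widehat s|\le a_n]\to1$. By the ergodic theorem, $\nabla^2\widetilde M_n\to\nabla^2M$ uniformly on $\Theta$, and the limit is continuous. A Taylor expansion of $\widetilde M_n$ gives, uniformly in $|s|\le a_n$,
\begin{align*}
U_n(s)\ :=&\ n^{2/3}\big\{M_n(\widetilde\beta_n+n^{-1/3}s,r_n^*)-M_n(\widetilde\beta_n,r_n^*)\big\}\\
=&\ W_n(s,u_n)-W_n(0,u_n)-\tfrac12s^\top Vs+o_\PP(1)(|s|+|s|^2)\,.
\end{align*}
Since $U_n(\widehat s)\ge-o_\PP(1)$, Theorem~\ref{thm:red}(i) yields $|\widehat s|^2\le O_\PP(1)(1+|\widehat s|^{3/2})$. So $\widehat s$ is tight.

By Theorem~\ref{thm:red}(ii), $U_n$ converges given $\cG_n$ to $W(s,0)-\frac12s^\top Vs$, locally uniformly. Parts~(i) and~(ii) together show that $|W(s)|/(1+|s|^{3/2})$ is almost surely bounded, so the limit tends to $-\infty$ as $|s|\to\infty$. Now apply~\ref{t:arg} under $\PP[\,\cdot\mid E_n]$.
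\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:conv}}]
The first claim is Lemma~\ref{lem:argmax} without the coordinate $r$. By Proposition~\ref{prop:insens} and~\eqref{eq:jn}, $n^{1/3}(\widetilde\theta_n-\theta_0)$ is within $o_\PP(1)$ of a $\cG_n$-measurable variable. Lemma~\ref{lem:merge} gives~\eqref{eq:merge}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:iff}}]
We have $\widetilde\theta_n-\theta_0=(I+o_\PP(1))S_n$ and $\widehat\theta_n-\widetilde\theta_n=O_\PP(n^{-1/3})$. This proves~(i) and~(iv). Together with~\eqref{eq:merge}, it proves~(iii) and sufficiency in~(ii).

For necessity, note that $n^{1/3}S_n$ is tight by~(i). Applying~(iii) along a subsequence shows that every limit point $\xi$ satisfies $\xi+Z=_dZ$. The characteristic function of $\xi$ is therefore $1$ near the origin, which forces $\xi=0$.
\end{proof}

\subsection{The smooth term under long memory}

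We linearize $S_n$ by the projection method of Ho and Hsing~\cite{HH}. For infinite variance we use its $L^r$ form, as developed by Koul and Surgailis~\cite{KS} and, for functions of several coordinates, by Scheffel, Oesting and Stupfler~\cite{SOS}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lm}}]
Put $\varphi(y):=\chi(y)-\dot\chi\,y$, so that $\EE[\varphi(Y_0)]=0$ and $\EE[\nabla\varphi(Y_0)]=0$. We show that
\begin{equation}\label{eq:lin}
\sum_{t=1}^n\varphi(Y_t)\ =\ o_\PP(n^H)\,.
\end{equation}
Since $\sum_{t=1}^n\eps_t=o_\PP(n^H)$ by~\ref{t:vbe}, this gives $n^{1-H}S_n\to_d\dot\chi\,\Xi$, and Corollary~\ref{cor:iff} concludes.

For $i\ge1$, write $Y_i=Y_i^++A_i\eps_0+Y_i^-$, where $Y_i^+$ and $Y_i^-$ collect the innovations with positive and negative index. Let
\[
\varphi_i(y):=\EE[\varphi(Y_i^++y)]\,,\qquad\xi_i:=\varphi_i(Y_i^-+A_i\eps_0)-\varphi_i(Y_i^-)\,.
\]
Then $\EE[\varphi(Y_i)\mid\cF_0]-\EE[\varphi(Y_i)\mid\cF_{-1}]=\xi_i-\EE[\xi_i\mid\cF_{-1}]$. Decompose the sum in~\eqref{eq:lin} into martingale differences along $(\cF_s)$. By stationarity and~\ref{t:vbe},
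\begin{equation}\label{eq:proj}
\EE\Big|\sum_{t=1}^n\varphi(Y_t)\Big|^r\ \lesssim\ \sum_{s<n}\Big(\sum_{t=1\vee(s+1)}^n\|\xi_{t-s}\|_{L^r(\PP)}\Big)^r
\end{equation}
for the values of $r$ used below. If $\|\xi_i\|_{L^r(\PP)}=O(i^{-b})$ with $1/r<b<1$, the right-hand side is $O(n^{1+(1-b)r})$. Indeed, the inner sum is $\lesssim n^{1-b}$ for $|s|\le n$ and $\lesssim n|s|^{-b}$ for $s<-n$. The same implication holds with $o$ in place of $O$.

\textbf{Case $\alpha=2$.} We have $|\varphi(y+e)-\varphi(y)|\lesssim(1+|y|)|e|$. For $|e|\le1$ this follows from the bound on $\nabla\chi$, and for $|e|>1$ from the bound on $\chi$. Hence $i^{1-d}|\xi_i|\lesssim(1+|Y_i^-|)|\eps_0|$, and the right-hand side converges in $L^2(\PP)$.

Next, $Y_i^+$ is bounded in $L^2(\PP)$ and converges in law to $Y_0$. So $\nabla\varphi_i(y_i)\to\EE[\nabla\varphi(Y_0)]=0$ whenever $y_i\to0$. Since $Y_i^-$ and $A_i\eps_0$ vanish in probability, $i^{1-d}\xi_i\to_\PP0$. By uniform integrability, $\|\xi_i\|_{L^2(\PP)}=o(i^{d-1})$. With $r=2$, the bound~\eqref{eq:proj} is $o(n^{1+2d})$, which is~\eqref{eq:lin}.

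\textbf{Case $\alpha<2$.} Let $1/(1-d)<r<\alpha$. By~\ref{t:vbe}, $\|Y_i^-\|_{L^r(\PP)}+\|Y_i-Y_i^+\|_{L^r(\PP)}\lesssim i^{d-1+1/r}$. The function $\nabla\varphi$ is bounded and Lipschitz, and $\EE[\nabla\varphi(Y_i)]=0$. So $\|\nabla\varphi_i(y)\|\lesssim(1\wedge|y|)+i^{d-1+1/r}$, and
\[
|\xi_i|\ \lesssim\ |A_i\eps_0|\,\big((1\wedge|A_i\eps_0|)+|Y_i^-|+i^{d-1+1/r}\big)\,.
\]
As $r<\alpha<2r$, the tail bound on $\eps$ gives $\EE[|A_i\eps|^r(1\wedge|A_i\eps|)^r]\lesssim\|A_i\|^\alpha$. Using the independence of $\eps_0$ and $Y_i^-$, we obtain
\[
\|\xi_i\|_{L^r(\PP)}\ \lesssim\ i^{-b}+i^{2d-2+1/r}\,,\qquad b:=(1-d)\alpha/r\,.
\]
For $r$ close to $\alpha$, the first term dominates and $1/r<b<1$. By~\eqref{eq:proj}, the sum in~\eqref{eq:lin} is $O_\PP(n^{1-b+1/r})$. Finally,
\[
1-b+\frac1r\ =\ 1-\frac{(1-d)\alpha-1}r\ <\ 1-\frac{(1-d)\alpha-1}\alpha\ =\ H\,.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gauss}}]
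Let $\sigma^2:=\operatorname{Var}Y_0\in(0,1)$. Since $|\chi|\lesssim w$, the variable $\chi(Y_0)$ is square integrable. Its Hermite expansion is
\[
\chi(y)\ =\ \sum_{k\ge q}\frac{\chi_k}{k!}\,\sigma^k\He_k(y/\sigma)\,.
\]
If $q=\infty$, then $S_n=0$ and we are done. Otherwise, note that $\sigma^q\He_q(Y_t/\sigma)=\EE[\He_q(X_t)\mid\cF_{t-1}]$. The averages of this term and of $\He_q(X_t)$ thus differ by an average of stationary, square integrable martingale differences, which is $O_\PP(n^{-1/2})$.

For $t\ge1$ we have $\EE[Y_0Y_t]=\EE[X_0X_t]-(1-\sigma^2)A_t$. The terms with $k>q$ therefore contribute to $S_n$ a variance $\lesssim n^{-1}\sum_{t=1}^n(t^{-(q+1)D}+|A_t|^{q+1})$. By Lemma~\ref{lem:rho},
\[
S_n\ =\ \frac{\chi_q}{q!}\,\frac1n\sum_{t=1}^n\He_q(X_t)\ +\ O_\PP\big(n^{-1/2}\log n+n^{-(q+1)D/2}\big)\,.
\]
If $qD\le2/3$, then $n^{qD/2}S_n\to_d\chi_q\Xi_q/q!$. If $qD>2/3$, the leading term has variance $\lesssim n^{-qD}+n^{-1}\log n=o(n^{-2/3})$. Corollary~\ref{cor:iff} concludes.
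\end{proof}

\section{Proofs of the results in Section~\ref{sec:thr}}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:thr}}]
Write $y=(y_1,y')$ and $e=(e_1,e')$. Put $\pi(z):=(1+|z|)^{-m-2}$, so that $\int_{\RR^{m-1}}(1+|z|)^2\pi(z)\,\mathrm dz<\infty$. We take $w(y):=C(1+|y'|)$ with $C$ large. For $m=1$, the integrals over $z$ disappear and $w$ is constant.

\textbf{Assumption~\ref{a:smooth}.} Differentiating under the integral gives
\[
\nabla_\theta\gamma(\theta,y)=\sum_i\int\phi_i(z)\,\nabla_\theta c_i(\theta,z)\,f\big(c_i(\theta,z)-y_1,z-y'\big)\,\mathrm dz\,.
\]
The first two $\theta$-derivatives of $c_i$ are $\lesssim1+|z|$. So this expression is $C^1$ in $(\theta,y)$, with
\[
\|\nabla_\theta^2\gamma\|\lesssim(1+|y'|)^2\,,\qquad|\nabla_\theta\gamma|+\|\nabla_y\nabla_\theta\gamma\|\lesssim1+|y'|\,.
\]
The Lipschitz bound follows from the bound on the derivative if $|e|\le1$, and from the bound on $\nabla_\theta\gamma$ if $|e|>1$. The statements about $\chi$ follow from the same formula.

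\textbf{Assumption~\ref{a:thin}.} Let $G_{\theta,\delta}$ be a multiple of $\sum_i\ind\{|u-c_i(\theta,z)|\le C\delta(1+|z|)\}$. It suffices to treat one summand. Evaluated at $e+y$, it is the indicator of a set $S$ of points $e$. For each $e'$, the section of $S$ has length $\lesssim\delta\,\omega(e')$, where $\omega(e'):=(1+|y'|)(1+|e'|)$. Thus $\PP[\eps\in S]\lesssim\delta\int\omega\pi\lesssim\delta(1+|y'|)$.

Let $K$ be a cube of the grid of mesh $\eta$ with $P_K:=\PP[\eps\in K]>0$, and put $a_K:=\PP[\eps\in S\mid\eps\in K]$. The functions $\omega$ and $\pi$ vary by at most a constant factor on $K$. By the mean value theorem, $f(e)\le P_K/\eta^m+C\eta\,\pi(e')$ on $K$. The volume of $S\cap K$ is $\lesssim\delta\eta^{m-1}\inf_K\omega$. Therefore
\[
a_K\ \lesssim\ \frac\delta\eta\inf_K\omega\ +\ \frac\eta{P_K}\int_{S\cap K}\pi\,.
\]
Multiply by $P_Ka_K$, use $a_K\le1$ in the second term, and sum over $K$. This gives
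\[
\sum_KP_Ka_K^2\ \lesssim\ \frac\delta\eta\int_S\omega f+\eta\int_S\pi\ \lesssim\ (1+|y'|)^2\,\delta\Big(\frac\delta\eta+\eta\Big)\,.
\]

\textbf{Assumption~\ref{a:cov}.} Fix $z$ such that the $c_i(\theta_0,z)$ are distinct, and put $\dot c_i:=\nabla_\theta c_i(\theta_0,z)$. For $(\theta,\delta)$ close to $(\theta_0,0)$, the intervals swept out by different thresholds are disjoint. Since $f$ is continuous, the integral over $u$ in Assumption~\ref{a:cov}, divided by $\delta$, converges to
\[
\sum_i\phi_i(z)^2\,\frac{|\dot c_i^\top s|+|\dot c_i^\top s'|-|\dot c_i^\top(s-s')|}2\,f\big(c_i(\theta_0,z)-y_1,z-y'\big)\,.
\]
It is dominated by a multiple of $(1+|z|)\pi(z-y')$. Integrating over $z$ gives the assumption, and averaging over $y=Y_0$ gives~\eqref{eq:var}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lms}}]
Since $M(\theta_0)=1/2$, we have $r_0>0$, so Proposition~\ref{prop:thr} applies near $\theta_0$. Every variable $(1,-b^\top)\eps$ with $b\in\RR^{m-1}$ has a density bounded by a multiple of $\int\pi$. Hence $\gamma$ is Lipschitz in $y$, uniformly in $\theta\in\Theta$. The matrix $B$ is block triangular with diagonal blocks $-V$ and $\partial_rM(\theta_0)$. So $(\widetilde\beta_n,\widetilde r_n)$ is a smooth statistic. Next,
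\[
\partial_rM(\theta_0)=\int\big(f_X(r_0,z)+f_X(-r_0,z)\big)\,\mathrm dz\ >\ 0\,,
\]
so~\eqref{eq:var} shows that $W(\cdot,0)$ has nondegenerate increments.

With probability tending to one, on a small cube around $\theta_0$, the function $\widetilde M_n$ is concave in $\beta$ and satisfies $\partial_r\widetilde M_n\ge c$ for a constant $c>0$. Put $\delta_n:=\sup_\Theta|R_n|$. Then $M_n(\widetilde\beta_n,\widetilde r_n+\delta_n/c)\ge1/2$, so $\widehat r_n\le\widetilde r_n+\delta_n/c$. If $\widehat r_n<\widetilde r_n$, then
\[
\frac12\ \le\ \widetilde M_n(\widehat\beta_n,\widehat r_n)+\delta_n\ \le\ \widetilde M_n(\widehat\beta_n,\widetilde r_n)-c(\widetilde r_n-\widehat r_n)+\delta_n\ \le\ \frac12-c(\widetilde r_n-\widehat r_n)+\delta_n\,.
\]
By Theorem~\ref{thm:red}(iii), $|\widehat r_n-\widetilde r_n|\le\delta_n/c=o_\PP(n^{-1/3})$.

Let $r_n^*:=\widehat r_n-1/n$. By minimality of $\widehat r_n$ and Theorem~\ref{thm:red}(iii), for all $\beta$,
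\[
M_n(\beta,r_n^*)\ <\ \frac12\ \le\ M_n(\widehat\beta_n,\widehat r_n)\ =\ M_n(\widehat\beta_n,r_n^*)+o_\PP(n^{-2/3})\,.
\]
So Lemma~\ref{lem:argmax} applies. Proposition~\ref{prop:insens} and Lemma~\ref{lem:merge} finish the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gren}}]
Write $h_0:=h(\theta_0)>0$ and $h_1:=-h'(\theta_0)>0$. The variable $\widetilde h_n:=\widetilde M_n'(\theta_0)$ is a smooth statistic, with $\psi(\tau,y)=\partial_\theta\gamma(\theta_0,y)-\tau$ and the stated influence function. Since $M_n$ is an empirical distribution function, $W=\sqrt{h_0}\,\mathbb B$.

Fix $z\in\RR$ and put $a_n:=\widetilde h_n+zn^{-1/3}$. Let $\widehat x_n$ be the largest maximizer of $M_n(x)-a_nx$ over $x\ge0$. The switching relation of Groeneboom~\cite{Gro} states that $\widehat h_n(\theta_0)\ge a_n$ if and only if $\widehat x_n\ge\theta_0$.

We have $a_n\to_\PP h_0$ and $\widehat x_n\le1/a_n$, and $M_n\to M$ uniformly by ergodicity. The concave function $M(x)-h_0x$ has the unique maximizer $\theta_0$. Hence $\widehat x_n\to_\PP\theta_0$. With $T_n\equiv\theta_0$, uniformly on any range $|s|=o(n^{1/3})$,
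\[
n^{2/3}\big\{M_n(\theta_0+n^{-1/3}s)-M_n(\theta_0)\big\}-n^{1/3}a_ns\ =\ W_n(s)-zs-\tfrac12h_1s^2+o_\PP(1)s^2\,.
\]
Exactly as in Lemma~\ref{lem:argmax}, $n^{1/3}(\widehat x_n-\theta_0)$ converges given $\cG_n$ to the maximizer of $\sqrt{h_0}\,\mathbb B(s)-zs-\frac12h_1s^2$. By Brownian scaling and stationarity of increments, this maximizer has the law of $(Z-z)/h_1$.

The law of $Z$ is continuous. So, for $E_n\in\cG_n$ with $\liminf\PP[E_n]>0$,
\[
\PP\big[n^{1/3}(\widehat h_n(\theta_0)-\widetilde h_n)\ge z\bigm|E_n\big]\ \to\ \PP[Z\ge z]\,.
\]
Proposition~\ref{prop:insens} and Lemma~\ref{lem:merge} give~\eqref{eq:merge}. The proofs of Corollary~\ref{cor:iff} and of Theorems~\ref{thm:lm} and~\ref{thm:gauss} use the estimator only through~\eqref{eq:merge} and the expansion in Proposition~\ref{prop:insens}, so they apply unchanged.
\end{proof}

\end{document}
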